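\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gI}{\gamma^{(\mathrm{I})}}
\newcommand{\gII}{\gamma^{(\mathrm{II})}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\title{Augmented eigenfunctions on the finite interval.\\
A direct proof of the spectral representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Fokas and Smith states that the transform pair of a well-posed
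two-point initial-boundary value problem (IBVP) gives a spectral representation
of the spatial operator by augmented eigenfunctions, even when the classical
eigenfunction series diverges. We give a short, self-contained proof. Testing
the PDE against the kernel of the transform shows that the transform decays in
translated sectors. A linear recurrence for the kernel carries this decay to the
full sectors, and Cauchy's theorem does the rest. The proof needs no solution
formula and no asymptotics of eigenvalues. We also show that the division of the
contour used in the original proof has to be changed, because it leads to a
divergent series for the linearized KdV equation.
\end{abstract}

\subsubsection*{AMS MSC}35P10 (primary), 35C15, 35G16, 47A70 (secondary).

\section{Introduction}

A classical transform pair solves an IBVP by expanding the datum in
eigenfunctions of the spatial operator. For some well-posed problems this
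expansion diverges. The unified method~\cite{FP,Smi12} still supplies a transform
pair, and the main theorem of Fokas and Smith~\cite[theorem~4.1]{FS} says that
this pair diagonalises the operator in a weaker sense. Our purpose is to prove
that theorem directly from the existence of solutions.

We keep in view the two examples of~\cite{FS}. Both concern the linearized KdV
equation $q_t+q_{xxx}=0$ on $(0,1)$, with boundary conditions
\begin{equation}\label{eq:kdv}
q(0,t)=q(1,t)=0,\qquad q_x(1,t)=\kappa\,q_x(0,t).
\end{equation}
\noindent{\bf Problem 1} has $\kappa=1/2$, and is of type~I in the terminology
of~\cite{FS}.

\noindent{\bf Problem 2} has $\kappa=0$, and is of type~II.

\smallskip
In general, let $n\geq2$, let $B_1,\dots,B_n$ be independent real linear forms in
the derivatives of order less than $n$ at $0$ and $1$, and let
$\Phi\subset C^\infty[0,1]$ be their common kernel. With $S=(-i\partial)^n$, the
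IBVP is
\begin{equation}\label{eq:ibvp}
q_t+aSq=0,\qquad B_jq(\cdot,t)=0\quad(0\leq t\leq T),\qquad q(\cdot,0)=f\in\Phi .
\end{equation}
We scale time so that $|a|=1$. The examples have $n=3$ and $a=-i$.

Problems of either type are by definition well-posed, which in~\cite{FS} means
that each $f\in\Phi$ has a unique smooth solution. We use only the following
weaker hypothesis.
\begin{quote}
(H) For each $f\in\Phi$, problem~\eqref{eq:ibvp} has a solution
$q\in C([0,T];W^{n,1})\cap C^1([0,T];L^1)$.
\end{quote}

\subsubsection*{Transform pair}

Write $\pair uv=\int_0^1uv\d y$, without conjugation, and $S'=(i\partial)^n$. Let
$B_1^\star,\dots,B_n^\star$ be real adjoint boundary forms, with common kernel
$\Phi^\star\subset C^\infty[0,1]$. We use two textbook
facts~\cite[chapter~11]{CL}. The first is Green's formula,
\begin{equation}\label{eq:green}
\pair{Su}{v}=\pair{u}{S'v}\qquad
\text{if }u\in W^{n,1},\ B_ju=0\text{ for all }j,\text{ and }v\in\Phi^\star .
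\end{equation}
The second is the Fredholm alternative. For $s\in\C$, the problem $(S-s)u=g$,
$B_ju=0$ is solvable for every $g$ if and only if $S-s$ is injective on $\Phi$,
and this holds if and only if $S'-s$ is injective on $\Phi^\star$.

Split $B_j^\star=B_j^++B_j^-$ into its parts at the endpoints $y_+=0$ and
$y_-=1$. Put
\[
\alpha=e^{2\pi i/n},\qquad e_l(y)=e^{-i\alpha^{l-1}\lambda y},\qquad
M_{lj}(\lambda)=B_j^\star e_l,\qquad \Delta=\det M .
\]
The forward transforms of~\cite{FS}, whose definition presupposes
$\Delta\not\equiv0$, are
\begin{equation}\label{eq:F}
F^\pm_\lambda(g)=\pair{g}{\phi^\pm_\lambda},\qquad
\phi_\lambda^\pm=\pm\frac1{2\pi}\sum_{j,l=1}^n(B_j^\pm e_1)\,(M^{-1})_{jl}\,e_l .
\end{equation}
(In~\cite{FS} the inverse is written out in cofactors.) Clearly
$S'\phi^\pm_\lambda=\lambda^n\phi^\pm_\lambda$. From $MM^{-1}=I$ we get
\begin{equation}\label{eq:jump}
2\pi\left(F^+_\lambda(g)-F^-_\lambda(g)\right)=\pair{g}{e_1}=:\hat g(\lambda).
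\end{equation}
From $M^{-1}M=I$ we get $2\pi B_j^\star\phi^\pm_\lambda=\pm B_j^\pm e_1$. Hence, if
$\chi^\pm$ is smooth, equal to $\pm1$ near $y_\pm$, and zero near the other
endpoint, then
\begin{equation}\label{eq:cutoff}
2\pi\phi^\pm_\lambda-\chi^\pm e_1\in\Phi^\star .
\end{equation}

The zeros of $\Delta$ include $0$. As in~\cite{FS}, we take them to be at least
$5\epsilon>0$ apart; remark~\ref{rmk:clusters} removes this restriction. Let $U$
be the union of the open discs of radius $2\epsilon$ about the zeros, let
$\C^\pm$ be the open half-planes, and let $E=\{\lambda:\Re(a\lambda^n)>0\}$.
Define positively oriented contours as follows:
\begin{align*}
\Gamma_0&\text{ is the union of the circles of radius $\epsilon$ about the zeros,}\\
\Gamma_a^\pm&\text{ is the boundary of }(E\cap\C^\pm)\setminus U,
\qquad\Gamma_a=\Gamma_a^+\cup\Gamma_a^-,\qquad\Gamma=\Gamma_0\cup\Gamma_a .
\end{align*}
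Set $F_\lambda=F^-_\lambda$ on $\Gamma_a^-$ and on the circles centred in $\C^-$,
and $F_\lambda=F^+_\lambda$ on the rest of $\Gamma$. The inverse transform is
$F\mapsto\int_\Gamma e^{i\lambda x}F(\lambda)\d\lambda$.

Since $\Gamma$ may have infinitely many components, we must say how integrals
over it are summed. Call an increasing sequence of Jordan domains $\Omega_\nu$
with union $\C$ \emph{admissible} if the boundaries are piecewise smooth, avoid
$\overline U$, meet $\R\cup\partial E$ a bounded number of times, and satisfy
\begin{equation}\label{eq:jordan}
\sup_\nu\int_{\partial\Omega_\nu}e^{-\delta|\Im\lambda|}\,|\mathrm{d}\lambda|<\infty
\qquad\text{for each }\delta>0 .
\end{equation}
Large circles, indented around the discs they meet, are an example. An integral
over a contour $\gamma$ means the limit of the integrals over
$\gamma\cap\Omega_\nu$. It \emph{converges} if this limit exists and is the same
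for all admissible sequences.

\subsubsection*{Spectral representation}

We restate~\cite[definitions~1.1--1.4]{FS} for this transform. For $f\in\Phi$,
the \emph{remainder} is $R_\lambda(f)=F_\lambda(Sf)-\lambda^nF_\lambda(f)$.

\begin{defn}
The $F_\lambda$, $\lambda\in\gamma$, are \emph{augmented eigenfunctions} of
\emph{type~I}, respectively \emph{type~II}, if for all $f\in\Phi$ and $x\in(0,1)$
\[
\int_\gamma e^{i\lambda x}R_\lambda(f)\d\lambda=0,\qquad\text{respectively}\qquad
\int_\gamma e^{i\lambda x}\lambda^{-n}R_\lambda(f)\d\lambda=0 .
\]
They are \emph{complete} if no nonzero $f\in\Phi$ is annihilated by all of them.
\end{defn}

\begin{defn}
The $F_\lambda$ provide a \emph{spectral representation} of $S$ on $\gI\cup\gII$
if they are of type~I on $\gI$, of type~II on $\gII$, and complete on the union,
and if
\begin{equation}\label{eq:conv}
\int_{\gI}e^{i\lambda x}F_\lambda(Sf)\d\lambda\qquad\text{and}\qquad
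\int_{\gII}e^{i\lambda x}F_\lambda(f)\d\lambda
\end{equation}
converge for all $f\in\Phi$ and $x\in(0,1)$.
\end{defn}

The integrals~\eqref{eq:conv} are then equal to
$\int_{\gI}e^{i\lambda x}\lambda^nF_\lambda(f)\d\lambda$ and
$\int_{\gII}e^{i\lambda x}\lambda^{-n}F_\lambda(Sf)\d\lambda$ respectively. This
is the sense in which $S$ is diagonalised.

\subsubsection*{Diagonalisation of the operator}

Our first theorem contains~\cite[theorem~4.1]{FS}, and the second
contains~\cite[theorems~1.5 and~1.6]{FS}.

\begin{thm}\label{thm:main}
Assume \textup{(H)}; in particular, the IBVP may be any problem of type~I or
type~II. Then the transform pair provides a spectral representation of $S$ on
$\Gamma$. One may take for $\gI$ any finite union of circles of $\Gamma_0$ that
includes the circle about $0$, and for $\gII$ the rest of $\Gamma$.
\end{thm}

\begin{thm}\label{thm:kdv}
Problems~1 and~2 satisfy \textup{(H)}. Each also has a spectral representation in
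which $\gI$ is the circle $|\lambda|=1/2$ and $\gII$ consists of the boundaries of
$\{\lambda\in\C^\pm:\Im\lambda^3>0,\ |\lambda|>1\}$. Problem~1 has a further one
with $\gI=\Gamma_0$ and $\gII$ empty.
\end{thm}

\begin{rmk}
The statement of~\cite[theorem~4.1]{FS} does not prescribe the division of
$\Gamma$, but its proof takes $\gI=\Gamma_0$ and $\gII=\Gamma_a$. For that
division the assertions about type and completeness are true, and are proved
below. The assertion about convergence is false for problem~2, by
proposition~\ref{prop:kdv}(ii). This is an instance of the divergence discovered
by Jackson~\cite{Jac} and Hopkins~\cite{Hop}. The possibility of keeping only the
circle about $0$ in $\gI$ is already noted in~\cite[remark~9]{FS}.
\end{rmk}

The proof in~\cite{FS} passes through the solution formula for the IBVP, and
imports two analytic inputs. One is the decay of $F^\pm_\lambda$, derived
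in~\cite{Smi12} from a general Dirichlet-to-Neumann map and an inspection of the
exponentials in each sector. The other is the convergence of a series of
residues, taken from~\cite{Smi13}. Later work treats the half-line~\cite{PS},
further examples~\cite{Smi15,Smi22}, and lower order terms and
networks~\cite{ABS}. The inversion theorem of~\cite{ABS} uses principal values
and is proved under an assumption on the operator.

The proof below imports neither input. We retain from~\cite{FS} the
identity~\eqref{eq:jump}, the form of the remainders, and their removal by
Cauchy's theorem. Expanding contours are used as in Birkhoff~\cite{Bir}. The idea
of taking a finite Laplace transform of the solution, in a region where
$e^{a\lambda^nT}$ outweighs every other factor, is taken
from~\cite[section~3.1]{Smi12}. Passing from strong to weak solutions through a
resolvent is standard in semigroup theory~\cite{Paz}. Lower bounds for
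exponential polynomials away from their zeros are classical (compare~\cite{Lan}),
as are the recurrences they satisfy. What appears to be new is the use
of~\eqref{eq:cutoff} as a test function, combined with a recurrence to reach the
edges of the sectors.

Sections~\ref{ssec:valid.kdv} and~\ref{ssec:spec.kdv} concern only the examples,
and are not used in the proof of theorem~\ref{thm:main}.

\section{Validity of the transform pair}

We first reduce inversion to an estimate on $\partial\Omega_\nu$. We then treat
the examples in section~\ref{ssec:valid.kdv} and the general problem in
section~\ref{ssec:valid.gen}.

Fix $x\in(0,1)$ and put $\delta=\frac12\min(x,1-x)$. For $g\in C^\infty[0,1]$, let
$h(\lambda)=e^{i\lambda x}F_\lambda^\pm(g)$ on $\C^\pm$. By~\eqref{eq:jump},
$F^+_\lambda(g)$ and $F^-_\lambda(g)$ differ by an entire function. So the
integral of $e^{i\lambda x}F_\lambda(g)$ over $\Gamma_0\cap\Omega_\nu$ equals that
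of $e^{i\lambda x}F^-_\lambda(g)$ over $\partial\Omega_\nu$. On the upper part of
$\partial\Omega_\nu$, write $F^-=F^+-\hat g/2\pi$ and move the entire term to the
real line. This gives the first identity below. The second is Cauchy's theorem in
$(\Omega_\nu\cap E\cap\C^\pm)\setminus U$.
\begin{align}
\int_{\Gamma_0\cap\Omega_\nu}e^{i\lambda x}F_\lambda(g)\d\lambda
&=\int_{\partial\Omega_\nu}h\d\lambda
+\frac1{2\pi}\int_{\R\cap\Omega_\nu}e^{i\lambda x}\hat g(\lambda)\d\lambda,
\label{eq:circles}\\
\int_{\Gamma_a\cap\Omega_\nu}e^{i\lambda x}F_\lambda(g)\d\lambda
&=-\int_{\partial\Omega_\nu\cap E}h\d\lambda .\label{eq:sectors}
\end{align}
On $\R$ we have
$\hat g(\lambda)=(g(0)-e^{-i\lambda}g(1))/(i\lambda)+O(\lambda^{-2})$, so the
Fourier integral converges at each end. By Fourier inversion, the last term
of~\eqref{eq:circles} tends to $g(x)$.

The denominator $\Delta$ of $h$ will be controlled by the following standard
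observation.

\begin{lem}\label{lem:compact}
Let $V$ be a finite-dimensional normed space of entire functions. There is $c>0$
such that $|v(0)|\geq c\|v\|$ for every $v\in V$ with no zero in the disc
$|w|<2\epsilon$.
\end{lem}

\begin{proof}
By Hurwitz's theorem, the unit vectors with no zero in this disc form a compact
set. On that set $|v(0)|$ is continuous and positive.
\end{proof}

\subsection{Linearized KdV}\label{ssec:valid.kdv}

\begin{prop}\label{prop:kdv}
\textup{(i)} In problem~1,
$\int_{\Gamma_0}e^{i\lambda x}F_\lambda(g)\d\lambda=g(x)$ for all
$g\in C^\infty[0,1]$ and $x\in(0,1)$.

\textup{(ii)} In problem~2, $\int_{\Gamma_0}e^{i\lambda x}F_\lambda(Sf)\d\lambda$
diverges for $f(y)=y(1-y)^2\in\Phi$ and $x=1/2$, even if zeros of equal modulus
are grouped together.
\end{prop}

\begin{proof}
The adjoint forms are $v(0)$, $v(1)$ and $v'(0)-\kappa v'(1)$. Put
$\eta_k=e^{-i\alpha^k\lambda}$, so that $\eta_0\eta_1\eta_2=1$.
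Equation~\eqref{eq:F} becomes $2\pi F^+_\lambda(g)=X_1+X_3$ and
$2\pi F^-_\lambda(g)=-e^{-i\lambda}(X_2-\kappa X_3)$, where
\begin{equation}\label{eq:system}
X_1+\eta_kX_2+\alpha^k(1-\kappa\eta_k)X_3=\hat g(\alpha^k\lambda),\qquad k=0,1,2 .
\end{equation}
The determinant of this system is
$i\Delta/\lambda=i\sqrt3\sum_k\alpha^k(\eta_k+\kappa\eta_k^{-1})$.

(i) Let $m_k=\max(1,|\eta_k|)$. The $k$th equation has coefficients $O(m_k)$ and
right hand side $O(m_k/|\lambda|)$. Apply lemma~\ref{lem:compact} to the
translates of the determinant, with the largest modulus of the six coefficients
as norm. Outside $U$, the modulus of the determinant is then at least a constant
times $\max_k|\eta_k|^{\pm1}=m_0m_1m_2$. Cramer's rule gives
$X_j=O(1/|\lambda|)$, so $h=o(e^{-\delta|\Im\lambda|})$ outside $U$. Now
use~\eqref{eq:jordan} and~\eqref{eq:circles}.

(ii) Put $r=i\lambda$ and
\[
G_j(r)=\sum_{k=0}^2\alpha^{jk}e^{-\alpha^kr}
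=e^{-r}+2e^{r/2}\cos\Big(\frac{\sqrt3}2r-\frac{2\pi j}3\Big),
\]
so that $G_1'=-G_2$ and $G_j(\alpha r)=\alpha^{-j}G_j(r)$. Here $g=Sf=6i$.
Multiplying~\eqref{eq:system} by $\alpha^k$ and summing determines $X_2$, and gives
\[
e^{i\lambda x}F^-_\lambda(Sf)\d\lambda
=\frac3\pi\,e^{-(1-x)r}\,\frac{G_0(r)-3}{G_1(r)}\,\frac{\mathrm{d}r}r .
\]
By Rouch\'e's theorem in $|\arg r|\leq\pi/3$ and symmetry, the large zeros of
$G_1$ are simple and have the form $\alpha^kr_m$, with $r_m$ real and
$\frac{\sqrt3}2r_m=\frac\pi6+m\pi+o(1)$. It follows that
$(G_0(r_m)-3)/G_1'(r_m)\to1$. The three circles belonging to $r_m$ therefore
contribute
\[
(6i+o(1))\,G_1\big((1-x)r_m\big)/r_m .
\]
At $x=1/2$ these terms are unbounded, because
$G_1(r_m/2)=2e^{r_m/4}\big(\cos(\frac{m\pi}2-\frac{7\pi}{12})+o(1)\big)$.
\end{proof}

\subsection{General}\label{ssec:valid.gen}

Although the integral over $\Gamma_0$ may diverge, the integral over the whole of
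$\Gamma$ converges.

\begin{prop}\label{prop:inversion}
Assume \textup{(H)}. For all $g\in C^\infty[0,1]$ and $x\in(0,1)$,
\[
\int_\Gamma e^{i\lambda x}F_\lambda(g)\d\lambda=g(x).
\]
\end{prop}

The proposition rests on one estimate. No boundary conditions are imposed on $g$,
which matters because the proof multiplies $g$ by smooth functions.

\begin{lem}\label{lem:decay}
Assume \textup{(H)}. For each $g\in C^\infty[0,1]$,
\[
e^{i\lambda x}F^\pm_\lambda(g)=o\big(e^{-\delta|\Im\lambda|}\big)
\qquad\text{as }\lambda\to\infty\text{ in }\C^\pm\setminus(E\cup U).
\]
\end{lem}

\begin{proof}
Fix the sign, and choose $\chi^\pm$ supported within $\delta$ of $y_\pm$. Put
\[
\psi_\mu=2\pi e^{i\mu x}\Delta(\mu)\phi^\pm_\mu,\qquad
\xi_\mu(y)=\chi^\pm(y)e^{i\mu(x-y)},\qquad
\theta_\mu=\psi_\mu-\Delta(\mu)\xi_\mu .
\]
These are exponential polynomials in $\mu$, and $\theta_\mu\in\Phi^\star$
by~\eqref{eq:cutoff}. We must estimate $\pair g{\psi_\lambda}/\Delta(\lambda)$.

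The translates of the exponential polynomial $\Delta$ span a finite-dimensional
space $V$, which we give any norm. Choose $A>0$ so that
$|v(w)|\leq Ce^{A|w|}\|v\|$ for $v\in V$, and
$\|\theta_\mu\|_\infty\leq Ce^{A|\mu|}$. Lemma~\ref{lem:compact}, with
$v=\Delta(\lambda+\cdot)$, gives
\begin{equation}\label{eq:harnack}
\left|\frac{\Delta(\lambda+w)}{\Delta(\lambda)}\right|\leq Ce^{A|w|},
\qquad\frac1{|\Delta(\lambda)|}\leq Ce^{A|\lambda|}
\qquad(\lambda\notin U,\ w\in\C).
\end{equation}
The second bound follows from the first by taking $\lambda+w$ to be a fixed point
$\lambda_0$ with $\Delta(\lambda_0)\neq0$.

\smallskip
\emph{Step 1: testing the equation.}
Let $s=\lambda_0^n$. As $\Delta(\lambda_0)\neq0$, the operator $S'-s$ is injective
on $\Phi^\star$, so $g=(S-s)f$ for some $f\in\Phi$. Let $q$ be a solution with
datum $f$, and put $p=(S-s)q$. Then $p\in C([0,T];L^1)$ and $p(0)=g$. For
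$\theta\in\Phi^\star$, two applications of~\eqref{eq:green} give
\[
\frac{\mathrm{d}}{\mathrm{d}t}\pair p\theta
=\frac{\mathrm{d}}{\mathrm{d}t}\pair q{(S'-s)\theta}
=-a\pair{Sq}{(S'-s)\theta}=-a\pair p{S'\theta}.
\]
Take $\theta=\theta_\mu$, recall that $S'\psi_\mu=\mu^n\psi_\mu$, and integrate the
derivative of $e^{a\mu^nt}\pair p{\theta_\mu}$ over $[0,T]$. With
$\tilde p_\mu=\int_0^Te^{a\mu^nt}p(t)\d t$, the result is
\begin{equation}\label{eq:test}
\pair g{\psi_\mu}
=\Delta(\mu)\Big[\pair g{\xi_\mu}-a\pair{\tilde p_\mu}{(S'-\mu^n)\xi_\mu}\Big]
+e^{a\mu^nT}\pair{p(T)}{\theta_\mu}.
\end{equation}

\smallskip
\emph{Step 2: a translated sector.}
Let $K$ be the closure of a component of $\C^\pm\setminus\overline E$. It is a
convex sector, and finitely many such sectors cover $\C^\pm\setminus E$. Put
$\rho=(2A+1)/T$, and choose $z$ so that $K$ contains the disc of radius $\rho$
about $z$. This choice does not depend on $g$.

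If $\mu\in K+z$, then $K$ also contains the disc of radius $\rho$ about $\mu$.
Writing $\vartheta\leq\pi/(2n)$ for the angle between $\mu$ and the nearest ray of
$\partial E$, we obtain
\[
-\Re(a\mu^n)=|\mu|^n\sin n\vartheta\geq|\mu|^n\sin\vartheta\geq\rho|\mu|^{n-1}.
\]
Let $\mu\to\infty$ in $K+z$. Since $n\geq2$, the last term of~\eqref{eq:test} is
$O(e^{-(A+1)|\mu|})$. Since $p$ is continuous at $t=0$,
\[
|\mu|^{n-1}\|\tilde p_\mu\|_1\leq\frac{2\|g\|_1}{|\mu|}
+|\mu|^{n-1}\int_0^Te^{-\rho|\mu|^{n-1}t}\,\|p(t)-g\|_1\d t\longrightarrow0 .
\]
On the support of $\chi^\pm$ we have $|e^{i\mu(x-y)}|\leq e^{-\delta|\Im\mu|}$. One
integration by parts, and Leibniz's rule, give respectively
\[
\pair g{\xi_\mu}=O\big(|\mu|^{-1}e^{-\delta|\Im\mu|}\big),\qquad
\|(S'-\mu^n)\xi_\mu\|_\infty=O\big(|\mu|^{n-1}e^{-\delta|\Im\mu|}\big).
\]
Substituting in~\eqref{eq:test}, we find that for every $g\in C^\infty[0,1]$
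\begin{equation}\label{eq:shifted}
\pair g{\psi_\mu}=\Delta(\mu)\,o\big(e^{-\delta|\Im\mu|}\big)
+O\big(e^{-(A+1)|\mu|}\big)\qquad\text{as }\mu\to\infty\text{ in }K+z .
\end{equation}

\smallskip
\emph{Step 3: the full sector.}
By~\eqref{eq:F}, $\psi_\lambda(y)$ is a finite sum
$\sum_jP_j(\lambda)e^{\omega_j(y)\lambda}$, where the $P_j$ are polynomials and
the $\omega_j$ are affine functions. Let $\tau$ be the shift
$\lambda\mapsto\lambda+z$. Applied to $P(\lambda)e^{\omega_j(y)\lambda}$, the
operator $1-e^{-\omega_j(y)z}\tau$ replaces $P$ by $P(\lambda)-P(\lambda+z)$,
which has lower degree. Hence
\[
\prod_j\big(1-e^{-\omega_j(y)z}\tau\big)^{1+\deg P_j}\,\psi_\lambda(y)=0 .
\]
Expanding the product gives $\psi_\lambda=\sum_{m=1}^Nc_m\psi_{\lambda+mz}$, with
$c_m\in C^\infty[0,1]$ independent of $\lambda$. Thus
\[
\pair g{\psi_\lambda}=\sum_{m=1}^N\pair{c_mg}{\psi_{\lambda+mz}} .
\]
For $\lambda\in K$, every point $\lambda+mz$ lies in $K+z$.
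Apply~\eqref{eq:shifted} to the finitely many functions $c_mg$, divide by
$\Delta(\lambda)$, and use~\eqref{eq:harnack}. As $\lambda\to\infty$ in
$K\setminus U$, this yields
\[
2\pi e^{i\lambda x}F^\pm_\lambda(g)=\frac{\pair g{\psi_\lambda}}{\Delta(\lambda)}
=o\big(e^{-\delta|\Im\lambda|}\big)+O\big(e^{-|\lambda|}\big).
\]
The lemma follows, because $\delta<1$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:inversion}]
Add~\eqref{eq:circles} and~\eqref{eq:sectors}. The Fourier term tends to $g(x)$.
What remains is the integral of $h$ over $\partial\Omega_\nu\setminus E$, which
tends to $0$ by lemma~\ref{lem:decay} and~\eqref{eq:jordan}.
\end{proof}

\section{Analysis of the transform pair}

It remains to compute the remainders, for which (H) is not needed.

\begin{lem}\label{lem:types}
The $F_\lambda$ are of type~I on every circle of $\Gamma_0$. They are of type~II
on every such circle except the one about $0$, and also on $\Gamma_a^+$ and
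$\Gamma_a^-$.
\end{lem}

\begin{proof}
Let $f\in\Phi$. By~\eqref{eq:green}, \eqref{eq:cutoff} and integration by parts,
the remainder of $F^\pm_\lambda$ is given by
\[
2\pi R^\pm_\lambda(f)=\pair{Sf}{\chi^\pm e_1}-\pair f{S'(\chi^\pm e_1)}
=ie^{-i\lambda y_\pm}\sum_{k=0}^{n-1}\lambda^{n-1-k}(-i)^kf^{(k)}(y_\pm).
\]
This is entire, so the statements about circles follow from Cauchy's theorem. The
function $e^{i\lambda x}\lambda^{-n}R^\pm_\lambda(f)$ is holomorphic for
$\lambda\neq0$, and is $O(|\lambda|^{-1}e^{-\delta|\Im\lambda|})$ at infinity in
$\C^\pm$. Its integral over $\Gamma_a^\pm\cap\Omega_\nu$ is minus its integral over
$\partial\Omega_\nu\cap E\cap\C^\pm$, which tends to $0$ by~\eqref{eq:jordan}.
\end{proof}

\subsection{Linearized KdV}\label{ssec:spec.kdv}

\begin{proof}[Proof of theorem~\ref{thm:kdv}]
Let $L=-\partial^3$ in $L^2$, defined on the functions in $H^3$ that satisfy the
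boundary conditions~\eqref{eq:kdv}. Then
\begin{equation}\label{eq:energy}
2\Re\pair{Lu}{\bar u}=(\kappa^2-1)|u'(0)|^2\leq0 .
\end{equation}
So $1-L$ is injective, and hence surjective. By the Lumer--Phillips
theorem~\cite[section~1.4]{Paz}, a densely defined dissipative operator with $1-L$
surjective generates a strongly continuous contraction semigroup. This gives (H).

Next we check that every nonzero zero $\sigma$ of $\Delta$ lies in one of the
regions bounded by $\gII$. There is a nonzero $u\in\Phi$ with $Lu=i\sigma^3u$.
By~\eqref{eq:energy}, $\Im\sigma^3>0$ unless $u'(0)=u'(1)=0$. In that case
$u''(1)\neq0$, and integrating the equation against $e^{-i\alpha^k\sigma y}$ gives
$u''(0)=\eta_ku''(1)$ for $k=0,1,2$. The $\eta_k$ are then equal, so have modulus
one, which forces $\sigma=0$. Hence $\Im\sigma^3>0$.

For real $v\in\Phi$, the derivative $v'$ has a zero. So has $v''$, since otherwise
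$\kappa v'(0)^2=v'(0)v'(1)<0$. Therefore
$\|v\|_\infty\leq\frac12\|v'''\|_\infty$. Applying this to the real parts of the
complex multiples of $u$ gives $|\sigma|^3\geq2$.

By the residue theorem, the truncated inverse transforms over $\gI\cup\gII$ and
over $\Gamma$ now agree for large $\nu$. Convergence and completeness follow from
proposition~\ref{prop:inversion}. The proof of lemma~\ref{lem:types} applies
unchanged to these contours. Finally, the last statement of the theorem follows
from lemma~\ref{lem:types} and proposition~\ref{prop:kdv}(i), applied to $Sf$ for
convergence and to $f$ for completeness.
\end{proof}

\subsection{General}

\begin{proof}[Proof of theorem~\ref{thm:main}]
By lemma~\ref{lem:types}, the $F_\lambda$ are of type~I on $\gI$ and of type~II on
$\gII$. They are complete, because proposition~\ref{prop:inversion} recovers $f$
from them. The first integral in~\eqref{eq:conv} converges because $\gI$ is
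compact. The second is the integral of proposition~\ref{prop:inversion} minus an
integral over $\gI$, so it converges too.
\end{proof}

\begin{rmk}\label{rmk:clusters}
Uniform separation of the zeros serves only to define the contours. By Hurwitz's
theorem and compactness of the unit sphere of $V$, the number of zeros of $\Delta$
in a disc of radius one is bounded independently of the disc. For small
$\epsilon$, the discs about the zeros therefore form clusters of bounded size. If
the circles of $\Gamma_0$ are replaced by the boundaries of the clusters of
$\epsilon$-discs, the proof of theorem~\ref{thm:main} is unchanged.
\end{rmk}

\begin{rmk}
Completeness holds even without (H), a case left open in~\cite[remark~10]{FS}. Both
$\Gamma_a^+$ and $\Gamma_a^-$ are nonempty. If $F_\lambda(f)=0$ on $\Gamma_a$, then
both meromorphic functions $F^\pm_\lambda(f)$ vanish identically.
By~\eqref{eq:jump}, $\hat f=0$, so $f=0$.
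\end{rmk}

\section{Conclusion}

The kernel of the transform differs from a function satisfying the adjoint
boundary conditions by a cut-off exponential. Pairing that function with $Sf$
gives the remainders, and pairing it with a solution of the IBVP gives decay in a
translated sector. Because the kernel is built from exponential polynomials, the
decay passes to the full sector. The argument is the same for every order and all
boundary conditions, and it does not distinguish problems of type~I from problems
of type~II.

\begin{thebibliography}{99}

\bibitem{ABS} S. Aitzhan, S. Bhandari and D. A. Smith, \emph{Fokas
diagonalization of piecewise constant coefficient linear differential operators
on finite intervals and networks}, Acta Appl. Math. \textbf{177} (2022), no.~2.

\bibitem{Bir} G. D. Birkhoff, \emph{Boundary value and expansion problems of
ordinary linear differential equations}, Trans. Amer. Math. Soc. \textbf{9}
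(1908), 373--395.

\bibitem{CL} E. A. Coddington and N. Levinson, \emph{Theory of ordinary
differential equations}, McGraw-Hill, 1955.

\bibitem{FP} A. S. Fokas and B. Pelloni, \emph{Two-point boundary value problems
for linear evolution equations}, Math. Proc. Cambridge Philos. Soc. \textbf{131}
(2001), 521--543.

\bibitem{FS} A. S. Fokas and D. A. Smith, \emph{Evolution PDEs and augmented
eigenfunctions. Finite interval}, Adv. Differential Equations \textbf{21} (2016),
735--766. Numbering follows arXiv:1303.2205.

\bibitem{Hop} J. W. Hopkins, \emph{Some convergent developments associated with
irregular boundary conditions}, Trans. Amer. Math. Soc. \textbf{20} (1919),
245--259.

\bibitem{Jac} D. Jackson, \emph{Expansion problems with irregular boundary
conditions}, Proc. Amer. Acad. Arts Sci. \textbf{51} (1915), 383--417.

\bibitem{Lan} R. E. Langer, \emph{On the zeros of exponential sums and
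integrals}, Bull. Amer. Math. Soc. \textbf{37} (1931), 213--239.

\bibitem{Paz} A. Pazy, \emph{Semigroups of linear operators and applications to
partial differential equations}, Springer, 1983.

\bibitem{PS} B. Pelloni and D. A. Smith, \emph{Evolution PDEs and augmented
eigenfunctions. Half-line}, J. Spectr. Theory \textbf{6} (2016), 185--213.

\bibitem{Smi12} D. A. Smith, \emph{Well-posed two-point initial-boundary value
problems with arbitrary boundary conditions}, Math. Proc. Cambridge Philos. Soc.
\textbf{152} (2012), 473--496.

\bibitem{Smi13} D. A. Smith, \emph{Well-posedness and conditioning of 3rd and
higher order two-point initial-boundary value problems}, arXiv:1212.5466.

\bibitem{Smi15} D. A. Smith, \emph{The unified transform method for linear
initial-boundary value problems: a spectral interpretation}, arXiv:1408.3659.

\bibitem{Smi22} D. A. Smith, \emph{Fokas diagonalization}, arXiv:2211.10392.

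\end{thebibliography}

\end{document}
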